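\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ii}{\mathbf i}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\bI}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fluctuations for products of random matrices]{Fluctuations for products of random matrices\\ via the Cholesky decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorems of Gorin and Sun for the singular values of a product of $M$ independent right-unitarily invariant $N\times N$ matrices. It covers both fixed $M$ and $M\to\infty$ at an arbitrary rate relative to $N$. We write exponential statistics of the log-spectrum as conditional expectations of functions of the Cholesky diagonal, whose logarithm is a sum of $M$ independent vectors. An exact formula for the conditional variance shows that the conditioning is negligible as $M\to\infty$, so the white noise in the limit comes from the classical central limit theorem. The covariance is read off from Schur polynomials with two columns.
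\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

Consider independent $N\times N$ random matrices $Y^1,\dots,Y^M$, each with a law invariant under right multiplication by unitary matrices, and set
\[
X^m:=(Y^m)^*Y^m,\qquad X:=(Y^1\cdots Y^M)^*(Y^1\cdots Y^M).
\]
Write $x=(x_1\ge\dots\ge x_N)$ for the logarithms of the eigenvalues of $X$, and $p_k(x):=\sum_i x_i^k$. Gorin and Sun \cite{GS} proved that the $p_k(x)$ have Gaussian fluctuations as $N\to\infty$, and that a white noise appears when $M$ grows with $N$. The purpose of this paper is to give a simpler proof.

The answers involve the following transforms of a compactly supported probability measure $\nu$ on $(0,\infty)$. For $u\in(0,1)$, define $\zeta_\nu(u)>0$ by
\begin{equation}\label{eq:zeta}
u=\int\frac{\zeta_\nu(u)}{\zeta_\nu(u)+y}\,d\nu(y),
\end{equation}
and put
\[
\Psi_\nu(u):=\log\Big(\frac{1-u}{u}\,\zeta_\nu(u)\Big),\qquad
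\Lambda_\nu(u,w):=\frac{\zeta_\nu'(u)\zeta_\nu'(w)}{(\zeta_\nu(u)-\zeta_\nu(w))^2}-\frac1{(u-w)^2}.
\]
These extend holomorphically to neighborhoods of $[0,1]$ and $[0,1]^2$ (Lemma \ref{lem:zeta}). If $M_\nu(z)=\int\frac{yz}{1-yz}d\nu(y)$, then $M_\nu^{-1}(u-1)=-1/\zeta_\nu(u)$. Hence $\Psi_\nu(u)=-\log S_\nu(u-1)$, where $S_\nu$ is Voiculescu's $S$-transform. The formula for $\Lambda_\nu$ is unchanged when $\zeta_\nu$ is replaced by $-1/\zeta_\nu$, so $\Lambda_\nu$ is the function called $\Lambda$ or $H$ in \cite{GS}.

Each $X^m$ will be of one of three types, and each type comes with a pair of functions $(\Psi,\Lambda)$.
\begin{itemize}
\item[(F)] \emph{Fixed spectrum.} The eigenvalues are deterministic and lie in a compact subset of $(0,\infty)$ independent of $N$, and their empirical measure converges weakly to $\nu$. Here $(\Psi,\Lambda)=(\Psi_\nu,\Lambda_\nu)$.
\item[(W)] \emph{Wishart.} The matrix is the Gram matrix of an $L\times N$ complex Ginibre matrix with entries of variance $1/N$, where $L/N\to\gamma>1$. Here $\Psi(u)=\log(u+\gamma-1)$ and $\Lambda=0$.
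\item[(J)] \emph{Jacobi.} The eigenvalues have density proportional to $\prod_{i<j}(y_i-y_j)^2\prod_i y_i^{\alpha-1}(1-y_i)^{R-N}$ on $[0,1]^N$, where $R\ge N$, $R/N\to\hat R$ and $\alpha/N\to\hat\alpha>0$. Here $\Psi(u)=\log\frac{\hat\alpha+u}{\hat\alpha+\hat R+u}$ and $\Lambda=0$.
\end{itemize}
Convergence \emph{in moments} means convergence of all mixed moments. For a Gaussian limit it implies convergence in law.

\begin{theorem}[Finitely many factors]\label{thm:finite}
Fix $M$. Let each $X^m$ be of one of the three types, with functions $(\Psi_m,\Lambda_m)$, and put $\Psi=\sum_m\Psi_m$ and $\Lambda=\sum_m\Lambda_m$. There is a compactly supported probability measure $\nu$ on $(0,\infty)$ with $\Psi_\nu=\Psi$ such that $\frac1Np_k(x)\to\int(\log y)^kd\nu(y)$ in probability for every $k$. For factors of type (F) with limits $\nu_m$, this means that $\nu=\nu_1\boxtimes\dots\boxtimes\nu_M$.

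The variables $p_k(x)-\EE p_k(x)$ converge in moments to a centered Gaussian family with covariance
\begin{equation}\label{eq:cov-finite}
\oint\oint\Phi(u)^k\,\Phi(w)^l\Big(\frac1{(u-w)^2}+\Lambda(u,w)\Big)\frac{du}{2\pi\ii}\frac{dw}{2\pi\ii},\qquad \Phi(u):=\log\frac u{u-1}+\Psi(u).
\end{equation}
The contours are positively oriented, surround $[0,1]$ and are close to it, and the $u$-contour lies inside the $w$-contour.
\end{theorem}

When $M\to\infty$ we consider the Lyapunov exponents $\lambda_i:=x_i/M$ and the height function $\cH(\xi):=\#\{i:\lambda_i\le\xi\}$.

\begin{theorem}[Growing number of factors]\label{thm:growing}
Let $M=M(N)\to\infty$ at any rate. Let the $X^m$ be identically distributed and of one of the three types, with functions $(\Psi,\Lambda)$. In type (F), assume that $\nu$ is not a point mass. Then the moments of $\frac1N\sum_i\delta_{\lambda_i}$ converge in probability to those of the density $\varrho:=(\Psi^{-1})'$ on $I:=[\Psi(0),\Psi(1)]$.

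The variables $\sqrt M\int_\RR(\cH(\xi)-\EE\cH(\xi))f(\xi)\,d\xi$, indexed by polynomials $f$, converge in moments to a centered Gaussian family with covariance $\int_I\int_I f(\xi)h(\eta)K(\xi,\eta)\,d\xi\,d\eta$, where
\begin{equation}\label{eq:kernel}
K(\xi,\eta)=\delta(\xi-\eta)+\Lambda\big(\Psi^{-1}(\xi),\Psi^{-1}(\eta)\big)\varrho(\xi)\varrho(\eta).
\end{equation}
In particular, the limit is white noise on $I$ for types (W) and (J).
\end{theorem}

These statements contain the four main results of \cite{GS}. Theorem 4.8 there is type (F) of Theorem \ref{thm:finite}, and Theorems 4.14, 4.16 and 4.17 there are types (F), (J) and (W) of Theorem \ref{thm:growing}. In the three types, in this order, the density $\varrho(\xi)$ equals
\[
\frac{-e^{-\xi}}{S_\nu'(S_\nu^{-1}(e^{-\xi}))},\qquad \frac{\hat R\,e^{\xi}}{(1-e^{\xi})^2},\qquad e^{\xi}.
\]

\begin{remark}
The Jacobi density is printed in \cite[Theorem 4.16]{GS} with $\hat\alpha+\hat R-1$ in place of $\hat R$; the constant $\hat R$ is the one that gives total mass one. We integrate the height function over $\RR$, as in \cite[Section 1.1]{GS}, so that Theorem \ref{thm:growing} is a statement about the power sums $p_k(\lambda)$, as is the proof given there. We do not revisit the further results of \cite{GS}: the general criterion for Bessel generating functions, the rewriting of \eqref{eq:cov-finite} in terms of logarithmic kernels, and the two-parameter extension.
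\end{remark}

\subsection{Spectral statistics and the Cholesky decomposition}

Let $a_i$ be the logarithm of the squared $i$th diagonal entry of the Cholesky factor of $X$. The vector $a$ is a sum of $M$ independent vectors, one for each factor. Its link to the spectrum is the identity
\[
\sum_ie^{cx_i}=\EE[G_c\mid x],\qquad G_c:=\sum_ie^{ca_i}\prod_{j\ne i}\Big(1+\frac c{j-i}\Big).
\]
The fluctuations of $G_c$ are linear in $a$ to leading order, so it remains to understand what is lost by conditioning on $x$. When $M\to\infty$ and $c=t/M$, the exact variance formula of Proposition \ref{prop:identities} shows that the loss is $O(M^{-1})$, against fluctuations of size $M^{-1/2}$. When $M$ is fixed, the loss is the fluctuation of $G_c$ for a single matrix with fixed spectrum. It is asymptotically Gaussian and independent of $x$, and we subtract its variance.

Both regimes thus rest on a central limit theorem for the Cholesky diagonal of one matrix. There, Gaussianity follows from bounds on two derivatives on the unitary group. The mean and covariance are then determined by exponential moments, which are Schur polynomials with one and two columns.

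This replaces the graphical expansion of cumulants in \cite[Section 2]{GS} and the steepest descent analysis of Bessel functions in \cite[Section 3]{GS}. We use no result of that paper. The main inputs are the Gelfand--Naimark integral and concentration on $SU(N)$, and each cited fact is stated where it is used.

\subsection{Relation to the literature}

Several of our ingredients come from earlier work.
\begin{itemize}
\item The additivity of $a$ goes back at least to Newman \cite{New}. It underlies the fixed-$N$ central limit theorems of Reddy \cite{Red} and Kieburg--K\"osters \cite{KK}, and the normality result of Hanin--Paouris \cite{HP} for real Gaussian factors with $M$ large compared to $N$. It also appears in \cite[Appendix B]{GS}, where the limit of $\EE a_i$ is deduced from the Bessel asymptotics.
\item Proposition \ref{prop:identities}(a) is a probabilistic form of the eigenrelation for a Macdonald difference operator. Such operators were used to compute observables by Borodin--Corwin \cite{BC}. Ahn \cite{Ahn} applied this one to the largest singular values of matrix products, together with the Bessel asymptotics of \cite{GS}; his is the method closest to ours. The derivative principles of Kieburg--Zhang \cite{KZ} are related identities for densities. We have not seen the variance formula of Proposition \ref{prop:identities}(b), or its use to couple $x$ and $a$, elsewhere.
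\item Lemma \ref{lem:gauss} adapts the second order Poincar\'e inequalities of Chatterjee \cite{Cha} and Nourdin--Peccati--Reinert \cite{NPR} to $SU(N)$. Lemma \ref{lem:ratio} is a case of a theorem of Arizmendi--Fujie--Perales--Ueda \cite{AFPU}, which we reprove by the Bernoulli representation familiar from Harper \cite{Har}. For one factor, the integral in Proposition \ref{prop:linear}(a) is a formula of Haagerup--M\"oller \cite{HM}.
\item For fixed $M$, Gaussian fluctuations of traces of polynomials in the factors also follow from second order freeness \cite{MSS,CMSS}. The second order $R$-transform of a product was recently computed by Arizmendi--Lionni--Sigarreta \cite{ALS}. We do not use this theory.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:clt} relates the spectrum to the Cholesky diagonal and linearizes $G_c$. Section \ref{sec:fixed} treats one matrix with fixed spectrum. Section \ref{sec:products} proves Theorems \ref{thm:finite} and \ref{thm:growing}. Throughout, $N$ is taken large enough, $C$ denotes constants independent of $N$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

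\section{Central limit theorems via the Cholesky decomposition}\label{sec:clt}

\subsection{Two exact identities}

Write a positive definite matrix as $X=T^*T$, with $T$ upper triangular with positive diagonal, and define its \emph{Cholesky vector} $a=a(X)$ by $a_i:=\log T_{ii}^2$. Then
\[
\ell_k:=a_1+\dots+a_k
\]
is the log-determinant of the top left $k\times k$ corner of $X$.

Now let $X$ be random and invariant under unitary conjugation. Given its log-spectrum $x$, it has the law of $U^*\operatorname{diag}(e^{x})U$ with $U$ Haar distributed. Put $\rho=(N-1,\dots,1,0)$ and $\Delta(s)=\prod_{i<j}(s_i-s_j)$. The Gelfand--Naimark integral (\cite{GN}; see \cite[Section 2]{Ahn} for this form) states that
\begin{equation}\label{eq:GN}
\EE\Big[e^{\sum_i(s_i-\rho_i)a_i}\Bigm|x\Big]=\frac{\Delta(\rho)}{\Delta(s)}\cdot\frac{\det(e^{s_ix_j})_{i,j}}{\det(e^{\rho_ix_j})_{i,j}},\qquad s\in\CC^N,
\end{equation}
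where the right side is extended by continuity. With $\epsilon_i$ the $i$th basis vector, define
\[
W_i=W_i(c):=\frac{\Delta(\rho+c\epsilon_i)}{\Delta(\rho)}=\prod_{j\ne i}\Big(1+\frac c{j-i}\Big),\qquad
P_c:=\sum_ie^{cx_i},\qquad G_c:=\sum_iW_i(c)e^{ca_i}.
\]

\begin{prop}\label{prop:identities}
(a) For $c\in\CC$ we have $\EE[G_c\mid x]=P_c$.

(b) For $c\in(-1,1)$ we have
\[
\EE\big[(G_c-P_c)^2\mid x\big]=\sum_{i<j}\frac{c^2\,W_iW_j}{(i-j)^2-c^2}\;\EE\big[(e^{ca_i}-e^{ca_j})^2\mid x\big].
\]
\end{prop}
\begin{proof}
Let $A(s)$ be the left side of \eqref{eq:GN} multiplied by $\Delta(s)/\Delta(\rho)$. Expanding $\det(e^{s_ix_j})$ over permutations gives
\begin{equation}\label{eq:shift}
\sum_iA(s+c\epsilon_i)=P_c\,A(s),
\end{equation}
first for distinct $x_j$ and then for all $x$ by continuity. Taking $s=\rho$ proves (a). Applying \eqref{eq:shift} twice gives
\[
P_c^2=\sum_{i,j}W_{ij}\,\EE[e^{ca_i}e^{ca_j}\mid x],\qquad W_{ij}:=\frac{\Delta(\rho+c\epsilon_i+c\epsilon_j)}{\Delta(\rho)}.
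\]
So by (a), the left side of (b) equals $-\sum_{i,j}D_{ij}\EE[e^{ca_i}e^{ca_j}\mid x]$, where $D_{ij}:=W_{ij}-W_iW_j$.

At $x=0$, \eqref{eq:shift} reads $\sum_j\Delta(s+c\epsilon_j)=N\Delta(s)$. Hence $\sum_jW_j=N$ and $\sum_jW_{ij}=NW_i$, so the symmetric matrix $D$ has zero row sums. Therefore
\[
-\sum_{i,j}D_{ij}v_iv_j=\sum_{i<j}D_{ij}(v_i-v_j)^2\qquad\text{for all }v\in\RR^N.
\]
For $i\neq j$, the products $W_{ij}$ and $W_iW_j$ differ only in the factors coming from the pair $\{i,j\}$, and $W_{ij}=W_iW_j/(1-c^2(i-j)^{-2})$. Thus $D_{ij}=c^2W_iW_j/((i-j)^2-c^2)$, which proves (b).
\end{proof}

\subsection{Regular ensembles}

A random vector $b$ has \emph{Poincar\'e constant} $\kappa$ if $\Var f(b)\le\kappa\,\EE|\nabla f(b)|^2$ for locally Lipschitz $f$. This property tensorizes, so Poincar\'e constants add over sums of independent vectors. It also implies \cite[Lemma 2.1 and Proposition 2.5]{Mil} that, with a universal $C$,
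\begin{equation}\label{eq:Lq}
\|f(b)-\EE f(b)\|_q\le Cq\sqrt\kappa\;\big\||\nabla f(b)|\big\|_q,\qquad q\ge2.
\end{equation}

We identify $g\in\RR^N$ with the step function on $[0,1]$ that equals $g_i$ on $(1-\frac iN,1-\frac{i-1}N]$, so that $\|g\|_{L^2}^2=|g|^2/N$. For real-analytic functions $\Psi$ on $[0,1]$ and $\Lambda$ on $[0,1]^2$, with $\Lambda$ symmetric, define a bounded bilinear form on $L^2[0,1]$ by
\[
Q(g,h):=\int_0^1g(u)h(u)\Psi'(u)\,du+\int_0^1\!\!\int_0^1g(u)h(w)\Lambda(u,w)\,du\,dw.
\]

\begin{define}
A sequence of unitarily invariant positive definite $N\times N$ random matrices is \emph{regular with data} $(\Psi,\Lambda)$ if its Cholesky vectors satisfy the following conditions.
\begin{itemize}
\item[(R1)] $a$ has Poincar\'e constant $C/N$.
\item[(R2)] $|\EE a_i-\EE a_{i+1}|\le C/N$ for all $i<N$, and $\max_i|\EE a_i-\Psi(1-i/N)|\to0$.
\item[(R3)] If $g^N\in\RR^N$ converge to $g$ in $L^2[0,1]$, then $\langle g^N,a-\EE a\rangle$ converges in law to $\mathcal N(0,Q(g,g))$.
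\end{itemize}
\end{define}

By (R1) and \eqref{eq:Lq}, we have $\|\langle g^N,a-\EE a\rangle\|_q\le Cq\|g^N\|_{L^2}$. Hence the convergence in (R3) also holds in moments. For the same reason, it is enough to check (R3) for a dense set of $g$, with one approximating sequence for each.

\subsection{Linearization}\label{sec:linear}

In this subsection, $X$ is unitarily invariant and $a(X)=a^1+\dots+a^M$, where the $a^m$ are independent copies of the Cholesky vector of a regular ensemble with data $(\Psi,\Lambda)$. We assume that either $M\equiv1$ or $M\to\infty$. Put $\lambda=x/M$ and $b=a/M$. For complex $|t|\le1/4$, put
\[
P(t):=P_{t/M}=\sum_ie^{t\lambda_i},\qquad G(t):=G_{t/M}=\sum_iW_i(t/M)e^{tb_i},\qquad Z(t):=\sqrt M\,(P(t)-\EE P(t)).
\]
Finally, let
\[
\omega_t(u):=\begin{cases}\frac{\sin\pi t}{\pi t}\big(\frac u{1-u}\big)^t&\text{if }M\equiv1,\\[2pt] 1&\text{if }M\to\infty,\end{cases}\qquad\qquad\phi_t:=t\,\omega_t\,e^{t\Psi}.
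\]

\begin{prop}\label{prop:linear}
(a) $\frac1Np_k(\lambda)$ converges in probability to the $k$th derivative at $t=0$ of $\int_0^1\omega_te^{t\Psi}du$.

(b) For real $t$, the finite-dimensional laws of $\sqrt M(G(t)-\EE G(t))$ converge to those of a centered Gaussian process with covariance $Q(\phi_t,\phi_{t'})$.

(c) Suppose that for real $t$ the finite-dimensional laws of $Z(t)$ converge to those of a centered Gaussian process, whose covariance $\Sigma(t,t')$ extends holomorphically to $|t|,|t'|<1/4$. Then the variables $\sqrt M(p_k(\lambda)-\EE p_k(\lambda))$ converge in moments to a centered Gaussian family with covariance $\partial_t^k\partial_{t'}^l\Sigma(0,0)$.
\end{prop}
\begin{proof}
We begin with three estimates, all uniform in $|t|\le1/4$. The vector $b$ has Poincar\'e constant $C/(MN)$, and $\EE b=\EE a^1$ is bounded coordinatewise. Applying \eqref{eq:Lq} to $b_i$ and summing the exponential series gives, for each fixed $q$,
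\begin{equation}\label{eq:conc}
\|e^{tb_i}-e^{t\EE b_i}\|_q\le C_q(MN)^{-1/2}.
\end{equation}
Next, the formula $\prod_{d=1}^{n-1}(1+c/d)=n^c\,\Gamma(1+c)^{-1}(1+O(1/n))$ gives, for $|c|\le1/4$,
\[
W_i(c)=\frac{\sin\pi c}{\pi c}\Big(\frac{N+1-i}{i}\Big)^c\Big(1+O\Big(\frac1i+\frac1{N+1-i}\Big)\Big).
\]
So the step function $W=W(t/M)$ is bounded in modulus by $C(u(1-u))^{-1/4}$, and by dominated convergence
\begin{equation}\label{eq:W}
\sum_i|W_i|^2\le CN,\qquad W\to\omega_t\ \text{ in }L^2[0,1]\text{ for each }t.
\end{equation}
By these bounds, the gradient of $G(t)$ in $b$ has $L^q$ norm at most $C_q\sqrt N$. Since $P(t)=\EE[G(t)\mid x]$, Jensen's inequality and \eqref{eq:Lq} give
\begin{equation}\label{eq:Z}
\|Z(t)\|_q\le\sqrt M\,\|G(t)-\EE G(t)\|_q\le C_q.
\end{equation}

For (a), conditions (R2), \eqref{eq:conc} and \eqref{eq:W} show that $\frac1N\EE P(t)=\frac1N\EE G(t)$ converges boundedly on the disc to $\int\omega_te^{t\Psi}du$. So the derivatives at $0$, which are $\frac1N\EE p_k(\lambda)$, converge too. By \eqref{eq:Z} and Cauchy's formula, $\Var p_k(\lambda)$ is bounded.

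For (b), put $g_i^N:=tW_ie^{t\EE b_i}$, so that $g^N\to\phi_t$ in $L^2$. The partial derivatives of $G(t)-\langle g^N,b\rangle$ are $tW_i(e^{tb_i}-e^{t\EE b_i})$. By the Poincar\'e inequality, \eqref{eq:conc} and \eqref{eq:W},
\[
M\Var\big(G(t)-\langle g^N,b\rangle\big)\le\frac CN\sum_i\frac{W_i^2}{MN}\le\frac C{MN}.
\]
Taking linear combinations over several $t$, it remains to show that whenever $g^N\to g$ in $L^2$,
\[
\sqrt M\,\langle g^N,b-\EE b\rangle=\frac1{\sqrt M}\sum_{m=1}^M\langle g^N,a^m-\EE a^m\rangle\longrightarrow\mathcal N(0,Q(g,g)).
\]
For $M\equiv1$ this is (R3). For $M\to\infty$ it is Lyapunov's central limit theorem, since the summands are i.i.d., their fourth moments are bounded, and their variance tends to $Q(g,g)$.

For (c), the functions $\EE[Z(t_1)\cdots Z(t_n)]$ are holomorphic and uniformly bounded on a polydisc by \eqref{eq:Z}. At real points they converge to the Wick sum over pairings built from $\Sigma$, again by \eqref{eq:Z}. By Vitali's theorem they converge locally uniformly, and we may differentiate at $0$.
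\end{proof}

\section{Asymptotics for a matrix with fixed spectrum}\label{sec:fixed}

\subsection{Statement of the result}

\begin{theorem}\label{thm:fixed}
A unitarily invariant ensemble of type (F) is regular with data $(\Psi_\nu,\Lambda_\nu)$.
\end{theorem}

In this section we drop the index $\nu$ and write $y_j=e^{x_j}$ for the eigenvalues. We first record the analytic properties of the data.

\begin{lemma}\label{lem:zeta}
The function $\zeta$ extends to a conformal map from a neighborhood of $[0,1]$ into the Riemann sphere, taking $[0,1]$ onto $[0,\infty]$. The function $\Psi$ is holomorphic near $[0,1]$ and nondecreasing, and $\Psi'>0$ on $(0,1)$ unless $\nu$ is a point mass. The symmetric function
\[
\Theta(u,w):=\log\frac{(1-u)(1-w)(\zeta(u)-\zeta(w))}{u-w}
\]
is holomorphic near $[0,1]^2$ and satisfies $\partial_u\partial_w\Theta=\Lambda$ and $\Theta(1,w)=\Psi(1)$.
\end{lemma}
\begin{proof}
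As a function of $\zeta$, the right side of \eqref{eq:zeta} is holomorphic near $[0,\infty]$ and maps it increasingly onto $[0,1]$. Its derivative there does not vanish, where at $\infty$ we use the coordinate $1/\zeta$. This gives the conformal extension, with a simple zero at $0$ and a simple pole at $1$, so $\Psi$ is holomorphic.

With $\beta(y)=\zeta/(\zeta+y)$, Jensen's inequality gives $\zeta/\zeta'=\int\beta(1-\beta)\,d\nu\le u(1-u)$, strictly unless $\nu$ is a point mass. This gives the sign of $\Psi'=\zeta'/\zeta-1/(u(1-u))$. Finally,
\[
e^{\Theta(u,w)}=e^{\Psi(u)}+w(1-u)\frac{e^{\Psi(u)}-e^{\Psi(w)}}{u-w}
\]
is holomorphic near $[0,1]^2$ and positive on it. The two formulas for $\Theta$ follow directly.
\end{proof}

\subsection{Concentration and Gaussianity}

We realize $X=U^*\operatorname{diag}(y)U$ with $U$ Haar distributed on $SU(N)$, equipped with the Hilbert--Schmidt metric. This group has Ricci curvature $N/2$. By the Bakry--\'Emery criterion \cite[Section 4.4.2]{AGZ}, smooth real functions $F$ on it satisfy
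\begin{equation}\label{eq:SU}
\Var F\le\frac CN\,\EE|\nabla F|^2,\qquad\EE e^{F-\EE F}\le\exp\Big(\frac CN\sup|\nabla F|^2\Big).
\end{equation}

\begin{lemma}\label{lem:deriv}
For $g\in\RR^N$, the function $F(U)=\langle g,a\rangle$ satisfies $|\nabla F|\le C|g|$ and $\|\nabla^2F\|_{\mathrm{op}}\le C\max_i|g_i|$.
\end{lemma}
\begin{proof}
The unit speed geodesics through $U$ are $Ue^{\eps A}$, with $A$ traceless and skew-Hermitian of Hilbert--Schmidt norm one. Along such a geodesic, $X=T^*T$ becomes
\[
X_\eps=e^{-\eps A}Xe^{\eps A}=T^*\big(1+\eps B+\eps^2B'+O(\eps^3)\big)T,
\]
where $B=(T^*)^{-1}[X,A]T^{-1}$ and $B'=\frac12(T^*)^{-1}[[X,A],A]T^{-1}$. Since $T^{\pm1}$ are bounded in operator norm, $B$ is bounded in Hilbert--Schmidt norm and $B'$ in trace norm. Since $T$ is triangular, $a(T^*X'T)=a(X)+a(X')$ for every positive definite $X'$. Expanding the log-determinants of the corners therefore gives
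\[
a_i(X_\eps)=a_i(X)+\eps B_{ii}+\eps^2\Big(B'_{ii}-\tfrac12B_{ii}^2-\sum_{j<i}|B_{ij}|^2\Big)+O(\eps^3).
\]
The coefficients of $\eps$ have bounded sum of squares, and those of $\eps^2$ have bounded sum of absolute values.
\end{proof}

In particular, $U\mapsto a$ is $C$-Lipschitz. So \eqref{eq:SU} gives (R1) and the bound
\begin{equation}\label{eq:subg}
1\le\EE e^{\langle g,a-\EE a\rangle}\le e^{C|g|^2/N}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Suppose that $\max_i|g^N_i|$ is bounded, and let $F=\langle g^N,a-\EE a\rangle$ and $\sigma^2=\Var F$. Then $\EE e^{\ii\theta F}=e^{-\theta^2\sigma^2/2}+o(1)$ for each real $\theta$, and $\log\EE e^F=\sigma^2/2+o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the Laplacian on $SU(N)$, and put $F_\tau=e^{\tau\mathcal L}F$ and $V_\tau=\langle\nabla F,\nabla F_\tau\rangle$. Since $F=-\int_0^\infty\mathcal LF_\tau\,d\tau$, integration by parts gives
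\[
\EE[Fe^{\ii\theta F}]=\ii\theta\int_0^\infty\EE[V_\tau e^{\ii\theta F}]\,d\tau,\qquad\sigma^2=\int_0^\infty\EE V_\tau\,d\tau.
\]
By Lemma \ref{lem:deriv}, $|\nabla F|\le C\sqrt N$ and $\|\nabla^2F\|_{\mathrm{op}}\le C$. The function $F_\tau$ is an average of translates of $F$, and translations are isometries, so it obeys the same bounds. Hence $|\nabla V_\tau|\le C\sqrt N$, and $\Var V_\tau\le C$ by \eqref{eq:SU}.

Also by \eqref{eq:SU}, the spectral gap of $\mathcal L$ is at least $N/C$. Hence $\EE|\nabla F_\tau|^2\le e^{-2N\tau/C}\EE|\nabla F|^2$, and so $\EE|V_\tau|\le CNe^{-N\tau/C}$. Combining the two bounds,
\[
\int_0^\infty\EE|V_\tau-\EE V_\tau|\,d\tau\le C\int_0^\infty\min(1,Ne^{-N\tau/C})\,d\tau=O\Big(\frac{\log N}N\Big).
\]
Thus $\chi(\theta)=\EE e^{\ii\theta F}$ satisfies $\chi'=-\theta\sigma^2\chi+O(|\theta|\log N/N)$ and $\chi(0)=1$, which gives the first claim. The second follows by passing to subsequences along which $\sigma^2$ converges, because $\sigma^2$ and $\EE e^{2F}$ are bounded by (R1) and \eqref{eq:subg}.
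\end{proof}

\subsection{Computing the mean and covariance}

Let $e_k$ be the $k$th elementary symmetric polynomial in $y_1,\dots,y_N$, and let $r_k:=e_k/e_{k-1}$. When $s-\rho$ is a partition, the right side of \eqref{eq:GN} is its Schur polynomial at $y$ divided by the same polynomial at $(1,\dots,1)$. For partitions with one and two columns, the dual Jacobi--Trudi formula \cite[I.(3.5)]{Mac} gives
\begin{equation}\label{eq:columns}
\EE e^{\ell_k}=\frac{e_k}{\binom Nk},\qquad
\EE e^{\ell_k+\ell_l}=\frac{e_ke_l-e_{k-1}e_{l+1}}{\binom Nk\binom Nl-\binom N{k-1}\binom N{l+1}}\qquad(k\le l).
\end{equation}

\begin{lemma}\label{lem:ratio}
If $k/N\to1-u$ with $u\in(0,1)$, then $r_k\to\zeta(u)$.
\end{lemma}
\begin{proof}
Fix $v\in(0,1)$ and put $z=\zeta(v)$. After normalization, the numbers $e_nz^{-n}$, $0\le n\le N$, are the law of a sum of independent Bernoulli variables with means $y_j/(z+y_j)$. By \eqref{eq:zeta}, this sum has mean $N(1-v)+o(N)$. A mode $n_*$ has probability at least $1/(N+1)$, so Hoeffding's inequality forces $n_*/N\to1-v$.

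We have $r_{n_*}\ge z\ge r_{n_*+1}$, and $r_n$ decreases in $n$ by Newton's inequalities. So eventually $r_k\ge\zeta(v)$ if $v<u$, and $r_k\le\zeta(v)$ if $v>u$. Let $v\to u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We have already proved (R1).

\emph{The mean.} The right side of \eqref{eq:GN} is symmetric in $s$. Taking for $s$ the vector $\rho$ with entries $i$ and $i+1$ exchanged gives $\EE e^{a_{i+1}-a_i}=1$. By \eqref{eq:subg}, it follows that $0\le\EE a_i-\EE a_{i+1}\le C/N$.

Also by \eqref{eq:subg}, the variable $e^{\ell_{k-1}-\EE\ell_{k-1}}$ has mean at least one and bounded second moment, while $\|e^{a_k-\EE a_k}-1\|_2=O(N^{-1/2})$. So \eqref{eq:columns} and the Cauchy--Schwarz inequality give
\[
\frac{k}{N-k+1}\,r_k=\frac{\EE[e^{\ell_{k-1}}e^{a_k}]}{\EE e^{\ell_{k-1}}}=e^{\EE a_k}\big(1+O(N^{-1/2})\big).
\]
By Lemma \ref{lem:ratio}, $\EE a_k\to\Psi(u)$ whenever $k/N\to1-u\in(0,1)$. The bound on the increments makes this convergence uniform on $[0,1]$, which proves (R2).

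\emph{The covariance.} Let $k/N\to1-u$ and $l/N\to1-w$ with $0<w<u<1$. Apply Lemma \ref{lem:gauss} to $\ell_k$, $\ell_l$ and $\ell_k+\ell_l$, and then use \eqref{eq:columns} and Lemma \ref{lem:ratio}:
\[
\lim\Cov(\ell_k,\ell_l)=\lim\log\frac{\EE e^{\ell_k+\ell_l}}{\EE e^{\ell_k}\,\EE e^{\ell_l}}
=\log\frac{1-\zeta(w)/\zeta(u)}{1-\frac{w(1-u)}{u(1-w)}}=\Theta(u,w)-\Psi(u).
\]
On the other hand, by Lemma \ref{lem:zeta},
\[
Q(\bI_{[u,1]},\bI_{[w,1]})=\big(\Psi(1)-\Psi(u)\big)+\big(\Theta(u,w)-\Psi(1)\big),
\]
which is the same number.

For $g\in L^2[0,1]$, let $g^N\in\RR^N$ be its orthogonal projection onto the step functions. By (R1), the symmetric bilinear forms $\Cov(\langle g^N,a\rangle,\langle h^N,a\rangle)$ are bounded by $C\|g\|_{L^2}\|h\|_{L^2}$. We have shown that they converge to $Q$ on the pairs $(\bI_{[u,1]},\bI_{[w,1]})$ with $u\ne w$. By equicontinuity and density they converge to $Q$ everywhere. Lemma \ref{lem:gauss} now gives (R3) for bounded $g$, which suffices.
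\end{proof}

\section{Products of random matrices}\label{sec:products}

\subsection{The Cholesky vector of a product}

We return to the setting of the introduction. By right invariance, $X$ and all the $X^m$ are invariant under unitary conjugation.

\begin{lemma}\label{lem:add}
We have $a(X)=a^1+\dots+a^M$, where the $a^m$ are independent and $a^m$ has the law of $a(X^m)$.
\end{lemma}
\begin{proof}
Put $U_{M+1}=1$. For $m=M,\dots,1$ in turn, let $Y^mU_{m+1}=U_mT^m$ be the QR decomposition. Then $Y^1\cdots Y^M=U_1T^1\cdots T^M$, so $T^1\cdots T^M$ is the Cholesky factor of $X$. Diagonals of triangular matrices multiply. By right invariance, $Y^mU_{m+1}$ has the law of $Y^m$ and is independent of $Y^{m+1},\dots,Y^M$. Hence the $T^m$ are independent, and $T^m$ has the law of the Cholesky factor of $X^m$.
\end{proof}

\begin{lemma}\label{lem:classical}
The ensembles (W) and (J) are regular, with the data given in the introduction.
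\end{lemma}
\begin{proof}
We first recall the Bartlett decompositions. The eigenvalue densities are proportional to $\Delta(y)^2\prod_j\mathsf w(y_j)$, with $\mathsf w(y)=y^{L-N}e^{-Ny}$ and $\mathsf w(y)=y^{\alpha-1}(1-y)^{R-N}$ respectively. By \eqref{eq:GN} and Andr\'eief's identity, for $s$ near $\rho$ the function $\EE e^{\langle s-\rho,a\rangle}$ is proportional to
\[
\Delta(s)^{-1}\det\Big(\int y^{s_i}h_j(y)\mathsf w(y)\,dy\Big)_{i,j},
\]
where we take $h_j=y^{j-1}$ for (W) and $h_j=(1-y)^{j-1}$ for (J). The $(i,j)$ entry is $\mathsf m(s_i)$ times a polynomial in $s_i$ of degree less than $N$ depending only on $j$. Here $\mathsf m(s)=N^{-s}\Gamma(s+L-N+1)$ for (W), and $\mathsf m(s)=\Gamma(s+\alpha)/\Gamma(s+\alpha+R)$ for (J). Hence $\EE e^{\langle s-\rho,a\rangle}=\prod_i\mathsf m(s_i)/\mathsf m(\rho_i)$. So the $e^{a_i}$ are independent, with laws $N^{-1}\mathrm{Gamma}(L-i+1)$ and $\mathrm{Beta}(\alpha+N-i,R)$ respectively.

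The mean and variance of $a_i$ are $(\log\mathsf m)'(\rho_i)$ and $(\log\mathsf m)''(\rho_i)$. All arguments of $\Gamma$ here are of order $N$, so Stirling's expansion gives (R2) and $N\Var a_i=\Psi'(1-i/N)+o(1)$ uniformly in $i$. Each $a_i$ has a log-concave density. A log-concave law on $\RR$ has Poincar\'e constant at most a universal multiple of its variance \cite{Bob}, so (R1) follows by tensorization. Finally, $\|a_i-\EE a_i\|_4=O(N^{-1/2})$ by \eqref{eq:Lq}, so Lyapunov's theorem gives (R3) with $\Lambda=0$ for continuous $g$.
\end{proof}

\subsection{Products of finitely many random matrices}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem \ref{thm:fixed} and Lemmas \ref{lem:add} and \ref{lem:classical}, the product $X$ is itself regular with data $(\Psi,\Lambda)$. We regard it as a single factor, and use the case $M\equiv1$ of Section \ref{sec:linear}.

\emph{The limit measure.} With probability tending to one, the spectrum of each factor lies in a fixed compact subset of $(0,\infty)$. For (F) this is assumed. For (W) and (J) it is the classical behavior of the extreme eigenvalues when $\gamma>1$ and $\hat\alpha>0$; see \cite[Chapter 5]{BS} and \cite{HMF}. So the spectrum of $X$ also lies in a fixed compact set $J\subset(0,\infty)$ with probability tending to one. By Proposition \ref{prop:linear}(a), its empirical measure converges in probability to a deterministic measure $\nu$ on $J$, and $\frac1Np_k(x)\to\int(\log y)^kd\nu$.

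It suffices to prove the remaining claims along a further subsequence of any given subsequence. We may therefore assume that, almost surely, the spectrum eventually lies in $J$ and its empirical measure converges to $\nu$. Conditionally on $x$, the matrix $X$ is then of type (F), and so it is regular with data $(\Psi_\nu,\Lambda_\nu)$ by Theorem \ref{thm:fixed}. If $i/N\to1-u$, then (R1) and (R2) show that $a_i$ converges in probability to $\Psi(u)$, and conditionally on $x$ to $\Psi_\nu(u)$. Hence $\Psi_\nu=\Psi$.

\emph{Gaussianity.} Let $\mathsf G$, $\mathsf P$ and $g$ be the same finite real linear combination of the $G(t)$, $P(t)$ and $\phi_t$ respectively, with $t$ real. Since $\mathsf P=\EE[\mathsf G\mid x]$,
\[
\EE e^{\ii(\mathsf G-\EE\mathsf G)}=\EE\Big[e^{\ii(\mathsf P-\EE\mathsf P)}\;\EE\big[e^{\ii(\mathsf G-\mathsf P)}\mid x\big]\Big].
\]
By Proposition \ref{prop:linear}(b), the left side tends to $e^{-Q(g,g)/2}$. Now apply the same proposition conditionally on $x$; the functions $\phi_t$ do not change, because $\Psi_\nu=\Psi$. It shows that the inner expectation tends almost surely to $e^{-Q_\nu(g,g)/2}$, where $Q_\nu$ is the form with data $(\Psi,\Lambda_\nu)$. Hence $\EE e^{\ii(\mathsf P-\EE\mathsf P)}\to e^{-(Q-Q_\nu)(g,g)/2}$. So $Z(t)$ converges to a centered Gaussian process with covariance
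\[
\Sigma(t,t')=\int_0^1\!\!\int_0^1\phi_t(u)\phi_{t'}(w)\big(\Lambda(u,w)-\Lambda_\nu(u,w)\big)\,du\,dw.
\]

\emph{The contour integral.} On $(0,1)$ we have $\Phi(u\mp\ii0)=\log\frac u{1-u}+\Psi(u)\pm\ii\pi$. Collapsing the contour onto $[0,1]$ gives $\oint e^{t\Phi}h\frac{du}{2\pi\ii}=\int_0^1\phi_th\,du$ for every $h$ holomorphic near $[0,1]$. So $\Sigma(t,t')$ is the double contour integral of $e^{t\Phi(u)+t'\Phi(w)}(\Lambda-\Lambda_\nu)$. We claim that for every $u$ on the inner contour,
\[
\oint e^{t'\Phi(w)}\Big(\Lambda_\nu(u,w)+\frac1{(u-w)^2}\Big)dw=\zeta_\nu'(u)\oint\frac{(-\zeta_\nu(w))^{t'}\,\zeta_\nu'(w)\,dw}{(\zeta_\nu(u)-\zeta_\nu(w))^2}=0.
\]
The first equality holds because $\Phi=\log(-\zeta_\nu)$. For the second, substitute $z=-\zeta_\nu(w)$. By Lemma \ref{lem:zeta}, the $w$-contour is mapped to a Jordan curve, and its inside is mapped to the side of that curve containing $[-\infty,0]$, which is the outside. So both the cut of $z^{t'}$ and the pole $z=-\zeta_\nu(u)$ lie outside the curve, and the integral vanishes. We conclude that
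\[
\Sigma(t,t')=\oint\oint e^{t\Phi(u)+t'\Phi(w)}\Big(\frac1{(u-w)^2}+\Lambda(u,w)\Big)\frac{du}{2\pi\ii}\frac{dw}{2\pi\ii}.
\]
This function is entire, and Proposition \ref{prop:linear}(c) gives convergence in moments with covariance \eqref{eq:cov-finite}.
\end{proof}

\subsection{Lyapunov exponents}

\begin{proof}[Proof of Theorem \ref{thm:growing}]
By Theorem \ref{thm:fixed} and Lemmas \ref{lem:add} and \ref{lem:classical}, we are in the case $M\to\infty$ of Section \ref{sec:linear}. Proposition \ref{prop:linear}(a) gives $\frac1Np_k(\lambda)\to\int_0^1\Psi(u)^kdu$. In all three types $\Psi'>0$ on $(0,1)$, so this limit equals $\int_I\xi^k\varrho(\xi)\,d\xi$.

Let $t$ be real with $|t|\le1/4$. By (R2) and \eqref{eq:conc},
\[
\EE(e^{tb_i}-e^{tb_j})^2\le C\Big(\frac{(i-j)^2}{N^2}+\frac1{MN}\Big).
\]
Insert this into Proposition \ref{prop:identities}(b) with $c=t/M$, and use $|W_iW_j|\le W_i^2+W_j^2$ and \eqref{eq:W}:
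\[
\EE\big(G(t)-P(t)\big)^2\le\frac C{M^2}\sum_{i<j}(W_i^2+W_j^2)\Big(\frac1{N^2}+\frac1{MN(i-j)^2}\Big)\le\frac C{M^2}.
\]
Hence $Z(t)-\sqrt M(G(t)-\EE G(t))\to0$ in $L^2$, whatever the relative growth of $M$ and $N$. By Proposition \ref{prop:linear}(b), $Z(t)$ converges to a centered Gaussian process with covariance $Q(te^{t\Psi},t'e^{t'\Psi})$. By Proposition \ref{prop:linear}(c), the variables $\sqrt M(p_k(\lambda)-\EE p_k(\lambda))$ converge in moments to a centered Gaussian family with covariance $kl\,Q(\Psi^{k-1},\Psi^{l-1})$. Finally,
\[
\int_\RR\big(\cH(\xi)-\EE\cH(\xi)\big)\xi^{k-1}d\xi=-\frac1k\big(p_k(\lambda)-\EE p_k(\lambda)\big).
\]
So the limiting covariance for polynomials $f$ and $h$ is $Q(f\circ\Psi,h\circ\Psi)$. The substitution $\xi=\Psi(u)$, $\eta=\Psi(w)$ turns the two terms of $Q$ into the two terms of \eqref{eq:kernel}.
\end{proof}

\begin{thebibliography}{CMSS07}

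\bibitem[AFPU24]{AFPU} O.~Arizmendi, K.~Fujie, D.~Perales, and Y.~Ueda. $S$-transform in finite free probability. arXiv:2408.09337, 2024.

\bibitem[AGZ10]{AGZ} G.~W. Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem[Ahn23]{Ahn} A.~Ahn. Extremal singular values of random matrix products and Brownian motion on $\mathrm{GL}(N,\CC)$. \emph{Probab. Theory Related Fields}, 187:949--997, 2023.

\bibitem[ALS26]{ALS} O.~Arizmendi, L.~Lionni, and S.~Sigarreta. The second order $R$ transform for products of free operators. arXiv:2611.36275, 2026.

\bibitem[BC14]{BC} A.~Borodin and I.~Corwin. Macdonald processes. \emph{Probab. Theory Related Fields}, 158:225--400, 2014.

\bibitem[Bob99]{Bob} S.~G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.}, 27:1903--1921, 1999.

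\bibitem[BS10]{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, second edition, 2010.

\bibitem[Cha09]{Cha} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 143:1--40, 2009.

\bibitem[CMSS07]{CMSS} B.~Collins, J.~A. Mingo, P.~\'Sniady, and R.~Speicher. Second order freeness and fluctuations of random matrices. III. Higher order freeness and free cumulants. \emph{Doc. Math.}, 12:1--70, 2007.

\bibitem[GN50]{GN} I.~M. Gelfand and M.~A. Naimark. \emph{Unitary Representations of the Classical Groups} (in Russian). Trudy Mat. Inst. Steklov., vol.~36, 1950.

\bibitem[GS22]{GS} V.~Gorin and Y.~Sun. Gaussian fluctuations for products of random matrices. \emph{Amer. J. Math.}, 144(2), 2022. Numbering refers to arXiv:1812.06532.

\bibitem[Har67]{Har} L.~H. Harper. Stirling behavior is asymptotically normal. \emph{Ann. Math. Statist.}, 38:410--414, 1967.

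\bibitem[HM13]{HM} U.~Haagerup and S.~M\"oller. The law of large numbers for the free multiplicative convolution. In \emph{Operator Algebra and Dynamics}. Springer, 2013.

\bibitem[HMF12]{HMF} D.~Holcomb and G.~R. Moreno Flores. Edge scaling of the $\beta$-Jacobi ensemble. \emph{J. Stat. Phys.}, 149, 2012. arXiv:1203.4170.

\bibitem[HP21]{HP} B.~Hanin and G.~Paouris. Non-asymptotic results for singular values of Gaussian matrix products. \emph{Geom. Funct. Anal.}, 31(2), 2021.

\bibitem[KK16]{KK} M.~Kieburg and H.~K\"osters. Products of random matrices from polynomial ensembles. arXiv:1601.03724, 2016.

\bibitem[KZ20]{KZ} M.~Kieburg and J.~Zhang. Derivative principles for invariant ensembles. arXiv:2007.15259, 2020.

\bibitem[Mac95]{Mac} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

\bibitem[Mil09]{Mil} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.}, 177:1--43, 2009.

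\bibitem[MSS07]{MSS} J.~A. Mingo, P.~\'Sniady, and R.~Speicher. Second order freeness and fluctuations of random matrices. II. Unitary random matrices. \emph{Adv. Math.}, 209:212--240, 2007.

\bibitem[New86]{New} C.~M. Newman. The distribution of Lyapunov exponents: exact results for random matrices. \emph{Comm. Math. Phys.}, 103:121--126, 1986.

\bibitem[NPR09]{NPR} I.~Nourdin, G.~Peccati, and G.~Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.}, 257:593--609, 2009.

\bibitem[Red16]{Red} N.~K. Reddy. Equality of Lyapunov and stability exponents for products of isotropic random matrices. arXiv:1601.02888, 2016.

\end{thebibliography}
\end{document}
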